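\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\usepackage{indentfirst}
\usepackage[scale=0.76]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{assum}{Assumption}
\newtheorem{prop}{Proposition}
\newtheorem{rmk}{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\rmd}{\,\mathrm{d}}

\begin{document}

\title{Perfect Monotone Equilibrium via Brouwer's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives an elementary proof of the theorem of \cite{HSX2025} that a Bayesian game whose interim payoffs are supermodular and have increasing differences possesses a perfect monotone equilibrium, admissible when actions are finite. The original proof relies on the existence theorem of \cite{R2011}, and through it on absolute retracts and the Eilenberg--Montgomery theorem. We need only Brouwer's theorem. Under supermodularity, the loss from playing the join of several actions is at most the sum of their losses. This yields a one-line formula for a continuous and monotone approximate best response. The argument also removes the assumption that each action space is either convex or a complete metric lattice.
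\end{abstract}

\tableofcontents

\section{Introduction}

In many Bayesian games, the equilibria of interest are those in which higher types take higher actions. Their existence was proved by \cite{A2001} for one-dimensional types and actions, by \cite{M2003} for multidimensional ones, and by \cite{R2011} for general ordered spaces. \cite{HSX2025} showed that, under the hypotheses of these theorems, it can happen that every monotone equilibrium uses weakly dominated actions. Their main theorem supplies a remedy. If interim payoffs against monotone strategies are supermodular in own action and have increasing differences in own action and type, then some monotone equilibrium is trembling-hand perfect.

Their proof adds trembles to the game, applies Reny's existence theorem to each perturbed game, and takes a limit by Reny's version of Helly's theorem. Most of the difficulty lies in the existence theorem. To obtain it, Reny shows that the space of monotone strategies is an absolute retract and that the sets of monotone best responses are contractible. He then applies the fixed-point theorem of \cite{EM1946}, a result of algebraic topology. We show that none of this is needed under the hypotheses of He, Sun and Xu. Apart from textbook measure theory and compactness, the only result we use without proof is Brouwer's theorem: a continuous map from a finite-dimensional simplex to itself has a fixed point.

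A simple example shows both the obstacle and the way around it. A player has a type $t$ uniform on $[0,1]$, chooses $(a_1,a_2)\in\{0,1\}^2$, and receives $x(a_1-a_2)$, where $x\in[-1,1]$ summarizes the behavior of her opponents. Her best response is $(1,0)$ if $x>0$ and $(0,1)$ if $x<0$. To apply Brouwer's theorem, one must smooth the jump at $x=0$. Moving types gradually from one action to the other does not work, because the two actions are incomparable and no monotone strategy uses both. Instead, fix a small $\gamma>0$, let the types $t\ge |x|/\gamma$ play the join $(1,1)$, and let the other types play their best response. This strategy is monotone, it varies continuously with $x$, and no type loses more than $\gamma$.

The general proof follows the example. We approximate the relevant interim payoffs by a family indexed by a simplex, and compute a monotone best response at each point of a fine grid. At a parameter $p$, each type plays the join of her best responses at the grid points in a small window around $p$, and \emph{higher types use wider windows}. The resulting strategy is monotone. It is continuous in $p$, because almost no type has a grid point on the edge of her window. It is nearly optimal, because a window contains a bounded number of grid points and losses are subadditive under joins. Brouwer's theorem then gives approximate equilibria, and compactness gives exact ones (Proposition~\ref{prop-fixed}).

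From this we obtain both existence theorems of \cite{HSX2025}: Theorem~\ref{thm-finite} for finite action spaces, including admissibility, and Theorem~\ref{thm-general} for general type and action spaces. The latter holds with one hypothesis fewer, since we use neither convexity of the action spaces nor continuity of the lattice operations.\footnote{We do not revisit the counterexamples of \cite{HSX2025}, or their separate theorem on auctions with discontinuous payoffs.}

The closest earlier works are \cite{HSX2025} and \cite{R2011}, and we borrow from both. The passage from existence to perfection follows the former, who observed that type-independent trembles preserve increasing differences and supermodularity. The use of perturbed games goes back to \cite{S1975}; see \cite{SS1995} for infinite action spaces. Lemma~\ref{lem-helly} is a lattice version of Reny's selection theorem (his Lemma~A.10), for which we give a short direct proof. The ranking of types in Lemma~\ref{lem-rank}, and the idea of letting high types switch to a join, come from his proof of contractibility. Lemma~\ref{lem-loss} is the argument of \cite{T1978}, applied to actions that need not be optimal. Our contribution is the window formula~\eqref{eq-window} and the estimate~\eqref{eq-loss}, which together replace the topological part of the proof.

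This paper is also related to the literature on fixed-point methods. Interpolating a correspondence between grid points and applying Brouwer's theorem is the method of \cite{K1941}; see also \cite{C1969}. The finite-dimensional reduction is that of \cite{S1930}. Joins serve as a substitute for convex combinations in the work of \cite{HL1996} on topological semilattices. \cite{PY2019} used a generalized convexity to obtain monotone approximate equilibria of first-price auctions, and \cite{MT2020} extended Reny's method beyond monotone strategies. Other direct routes to monotone equilibria rest on further assumptions, such as strategic complementarity across players \citep{ZV2007} or a contraction property of best responses \citep{SX2025}.

Section~\ref{sec-model} describes the model, Section~\ref{sec-results} states the results, and Section~\ref{sec-conclusion} concludes. The proofs are in Appendix~\ref{sec-proofs}.

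\section{Bayesian Games}\label{sec-model}

We use the model of \cite{HSX2025}. Recall that a lattice is a partially ordered set in which any two elements $a,a'$ have a least upper bound $a\vee a'$ (their join) and a greatest lower bound $a\wedge a'$.

\begin{itemize}
\item There are $n\ge2$ players, indexed by $i\in I=\{1,\dots,n\}$.

\item Player $i$ chooses from a nonempty compact metric space $(A_i,d)$ that is also a lattice. We write $A=\prod_iA_i$, and $\cM(A_i)$ for the Borel probability measures on $A_i$ with the topology of weak convergence.

\item Player $i$'s type lies in a partially ordered set $T_i$ with a $\sigma$-algebra $\cT_i$. Types are drawn from a probability measure $\lambda$ on $T=\prod_iT_i$ with marginals $\lambda_i$. Each $(T_i,\cT_i,\lambda_i)$ is atomless and complete.

\item Each payoff $u_i\colon A\times T\to\bR$ is bounded and jointly measurable, and $u_i(\cdot,t)$ is continuous for every $t$.

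\item A pure strategy is a measurable map $g_i\colon T_i\to A_i$. It is monotone if it is increasing, that is, if $t_i\le t_i'$ implies $g_i(t_i)\le g_i(t_i')$. The monotone strategies form the set $\cF_i$, and $\cF=\prod_i\cF_i$.

\item A mixed strategy is a transition probability $\sigma_i\colon T_i\to\cM(A_i)$. It is completely mixed if every $\sigma_i(t_i)$ gives positive probability to every nonempty open set. A pure strategy $g_i$ is identified with the Dirac measures $\delta_{g_i(t_i)}$.
\end{itemize}

Given a fixed version $\lambda_{-i}(\cdot\,|\,t_i)$ of the conditional distribution of the other players' types, the interim payoff is
\[
V_i(a_i,t_i;\sigma_{-i})=\int_{T_{-i}}\int_{A_{-i}}u_i(a_i,a_{-i},t)\bigotimes_{j\ne i}\sigma_j(t_j,\mathrm{d}a_j)\rmd\lambda_{-i}(t_{-i}\,|\,t_i).
\]
Its set of maximizers over $a_i$ is denoted by $\mathrm{BR}_i(t_i,\sigma_{-i})$.

\begin{defn}
A monotone equilibrium is a profile $g\in\cF$ with $g_i(t_i)\in\mathrm{BR}_i(t_i,g_{-i})$ for every $i$ and $\lambda_i$-almost every $t_i$.
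\end{defn}

\section{Main Results}\label{sec-results}

We first recall the solution concept and the two assumptions on payoffs. We then state the existence theorems, and finally the fixed-point result from which they follow.

\subsection{Admissibility and perfect monotone equilibrium}

\begin{defn}[Admissibility]
An action $a_i$ is weakly dominated at $t_i$ if there is $\nu\in\cM(A_i)$ such that
\[
\int_{A_i}V_i(a_i',t_i;\sigma_{-i})\rmd\nu(a_i')\ge V_i(a_i,t_i;\sigma_{-i})
\]
for all mixed strategy profiles $\sigma_{-i}$, with strict inequality for at least one. A pure profile $g$ is admissible if, for every $i$ and almost every $t_i$, the action $g_i(t_i)$ is not weakly dominated at $t_i$.
\end{defn}

\begin{defn}[Monotone perfection]\label{def-perfect}
A monotone equilibrium $g$ is perfect if there are completely mixed profiles $\sigma^m$ such that, for every $i$ and almost every $t_i$,
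\[
\sigma_i^m(t_i)\to\delta_{g_i(t_i)}
\qquad\text{and}\qquad
d\bigl(g_i(t_i),\mathrm{BR}_i(t_i,\sigma^m_{-i})\bigr)\to0
\qquad\text{as }m\to\infty.
\]
\end{defn}

When $A_i$ is finite, the second condition says that $g_i(t_i)\in\mathrm{BR}_i(t_i,\sigma^m_{-i})$ for all large $m$. Thus Definition~\ref{def-perfect} covers both definitions of perfection in \cite{HSX2025}.

A function $w_i\colon A_i\times T_i\to\bR$ has \emph{increasing differences} if $w_i(a',t)-w_i(a,t)$ is increasing in $t$ whenever $a'\ge a$. It is \emph{supermodular} in the action if
\[
w_i(a\vee a',t)+w_i(a\wedge a',t)\ge w_i(a,t)+w_i(a',t)\qquad\text{for all }a,a'\in A_i,\ t\in T_i.
\]

\begin{assum}\label{assum-id}
For all $i$ and $g_{-i}\in\cF_{-i}$, the function $V_i(\cdot,\cdot\,;g_{-i})$ has increasing differences.
\end{assum}

\begin{assum}\label{assum-sm}
For all $i$ and $g_{-i}\in\cF_{-i}$, the function $V_i(\cdot,\cdot\,;g_{-i})$ is supermodular in the action.
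\end{assum}

\subsection{Bayesian games with finite action spaces}

The first result is Theorem~1 of \cite{HSX2025}.

\begin{thm}\label{thm-finite}
Let each $A_i$ be a finite sublattice of a Euclidean space, let $T_i=[0,1]^{l_i}$ with the product order, and let $\lambda$ have a density with respect to Lebesgue measure. If Assumptions~\ref{assum-id} and~\ref{assum-sm} hold, then the game has an admissible perfect monotone equilibrium.
\end{thm}

\subsection{Bayesian games with general type and action spaces}

In the general setting, we impose the following conditions from \cite{R2011} on each player $i$.
\begin{itemize}
\item[(C1)] The set $\{(a,a'):a\le a'\}$ is closed in $A_i\times A_i$.
\item[(C2)] The set $\{(t,t'):t\le t'\}$ belongs to $\cT_i\otimes\cT_i$.
\item[(C3)] There is a countable set $T_i^0\subseteq T_i$ such that, whenever $\lambda_i(E)>0$, one has $t\le\tau\le t'$ for some $t,t'\in E$ and $\tau\in T_i^0$.
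\end{itemize}

\begin{thm}\label{thm-general}
If {\rm(C1)--(C3)} and Assumptions~\ref{assum-id} and~\ref{assum-sm} hold, then the game has a perfect monotone equilibrium.
\end{thm}

\begin{rmk}
Theorem~2 of \cite{HSX2025} has the same conclusion. It assumes in addition that each $A_i$ is either a convex subset of a locally convex space with a convex order, or a complete lattice with continuous operations. An action space covered only by Theorem~\ref{thm-general} is
\[
\{(0,0),(1,1)\}\cup\{(x,1-x):0\le x\le1\}
\]
with the coordinatewise order. This lattice is disconnected, and its join is discontinuous.
\end{rmk}

Both theorems follow from one fixed-point result. A \emph{payoff profile} is a tuple $w=(w_i)_{i\in I}$ of bounded functions $w_i\colon A_i\times T_i\to\bR$ that are continuous in the action and measurable in the type. For example, each mixed profile $\sigma$ gives the payoff profile $V(\sigma)=(V_i(\cdot,\cdot\,;\sigma_{-i}))_{i\in I}$. Define a seminorm, and the \emph{total loss} of $g\in\cF$ under $w$, by\footnote{The integrands are measurable, because $w_i$ is jointly measurable and each maximum is a supremum over a countable dense set.}
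\begin{align*}
\|w\|&=\sum_{i\in I}\int_{T_i}\max_{a\in A_i}|w_i(a,t)|\rmd\lambda_i(t),\\
L(g,w)&=\sum_{i\in I}\int_{T_i}\Bigl[\max_{a\in A_i}w_i(a,t)-w_i(g_i(t),t)\Bigr]\rmd\lambda_i(t).
\end{align*}
Then $g\in\cF$ is a monotone equilibrium if and only if $L(g,V(g))=0$.

Let $\cC$ be the convex cone of payoff profiles whose components have increasing differences and are supermodular in the action. Write $g^m\to g$ if $g_i^m\to g_i$ almost everywhere for every $i$. Call a map $\Phi\colon\cF\to\cC$ \emph{continuous} if $g^m\to g$ implies $\|\Phi(g^m)-\Phi(g)\|\to0$.

\begin{prop}\label{prop-fixed}
Suppose that {\rm(C1)--(C3)} hold. For every continuous $\Phi\colon\cF\to\cC$, there is $g\in\cF$ with $L(g,\Phi(g))=0$.
\end{prop}

\section{Conclusion}\label{sec-conclusion}

\cite{HSX2025} imposed increasing differences and supermodularity because these conditions survive trembles. The same conditions make the fixed-point problem elementary: they define a convex cone of payoffs, and they make losses subadditive under joins. Both properties are cardinal. Our argument therefore does not recover the theorem of \cite{R2011} under his ordinal hypotheses, under which a perfect monotone equilibrium may fail to exist.

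\appendix

\section{Proofs}\label{sec-proofs}

Conditions (C1)--(C3) are assumed in Appendices~\ref{app-lemmas}--\ref{app-general}. They are verified for the setting of Theorem~\ref{thm-finite} in Appendix~\ref{app-finite}.

\subsection{Preliminary lemmas}\label{app-lemmas}

Compactness and (C1) have two standard consequences. First, a monotone sequence in $A_i$ converges, since any two of its cluster points dominate each other. Second, a nonempty closed set $B\subseteq A_i$ that is closed under joins has a greatest element, since the closed sets $\{b\in B:b\ge a\}$, $a\in B$, have the finite intersection property. In particular $A_i$ has a greatest element and, dually, a least one. These serve as $\bigwedge\emptyset$ and $\bigvee\emptyset$, respectively.

In the first three lemmas we fix a player $i$ and write $T_i^0=\{\tau_1,\tau_2,\dots\}$.

\begin{lem}\label{lem-helly}
Every sequence of increasing maps $g^m\colon T_i\to A_i$, measurable or not, has a subsequence converging almost everywhere to a member of $\cF_i$. In particular, every increasing map belongs to $\cF_i$.
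\end{lem}

\begin{proof}
By diagonalization, pass to a subsequence along which $g^m(\tau_k)$ has a limit $c_k$ for every $k$. Put
\[
\underline g(t)=\lim_{K\to\infty}\bigvee\{c_k:k\le K,\ \tau_k\le t\},\qquad
\overline g(t)=\lim_{K\to\infty}\bigwedge\{c_k:k\le K,\ \tau_k\ge t\}.
\]
By (C2), these are pointwise limits of increasing measurable maps with finitely many values, so both lie in $\cF_i$. By (C1), every cluster point $a$ of $g^m(t)$ satisfies $\underline g(t)\le a\le\overline g(t)$. It therefore suffices to show that $\overline g\le\underline g$ almost everywhere.

The open set $\{(a,a'):a\not\le a'\}$ is a countable union of open rectangles $U\times U'$. Suppose that, for one of them, $\{t:\overline g(t)\in U,\ \underline g(t)\in U'\}$ has positive measure. By (C3) this set contains $t,t'$ with $t\le\tau_k\le t'$ for some $k$. Then $\overline g(t)\le c_k\le\underline g(t')$, although $(\overline g(t),\underline g(t'))\in U\times U'$. This contradiction proves the first claim. The second follows by taking a constant sequence, since $\lambda_i$ is complete.
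\end{proof}

\begin{lem}\label{lem-rank}
There is an increasing measurable function $\theta_i\colon T_i\to[\frac12,1]$ whose level sets are all null.
\end{lem}

\begin{proof}
Let $\theta_i(t)=\frac12+\sum_{k\ge1}2^{-k-1}\mathbf 1\{\tau_k\le t\}$. Singletons are measurable by (C2) and null by atomlessness, so $T_i^0$ is null. By (C3), a level set of positive measure would then contain $t,t'\notin T_i^0$ with $t<\tau_k<t'$ for some $k$. But this gives $\theta_i(t')\ge\theta_i(t)+2^{-k-1}$.
\end{proof}

\begin{lem}\label{lem-loss}
Let $w\in\cC$, and let $r(a,t)=\max_{A_i}w_i(\cdot,t)-w_i(a,t)$ be the loss from action $a$ at type $t$. Then
\begin{equation}\label{eq-subadd}
r(a\vee a',t')\le r(a,t)+r(a',t')\qquad\text{for all }a,a'\in A_i\text{ and }t\le t'.
\end{equation}
Moreover, there is $b\in\cF_i$ with $r(b(t),t)=0$ for all $t$.
\end{lem}

\begin{proof}
Increasing differences and then supermodularity give
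\[
w_i(a',t')-w_i(a\vee a',t')\le w_i(a',t)-w_i(a\vee a',t)\le w_i(a\wedge a',t)-w_i(a,t)\le r(a,t),
\]
which is \eqref{eq-subadd}. Taking $t'=t$ shows that the nonempty closed set of maximizers of $w_i(\cdot,t)$ is closed under joins. Let $b(t)$ be its greatest element. For $t\le t'$, \eqref{eq-subadd} shows that $b(t)\vee b(t')$ is a maximizer at $t'$, so $b(t)\le b(t')$. By Lemma~\ref{lem-helly}, $b\in\cF_i$.
\end{proof}

\begin{lem}\label{lem-cont}
\begin{enumerate}
\item[\rm(1)] We have $|L(g,w)-L(g,w')|\le2\|w-w'\|$. If $g^m\to g$ and $\|w^m-w\|\to0$, then $L(g^m,w^m)\to L(g,w)$.
\item[\rm(2)] If mixed profiles satisfy $\sigma_j^m(t_j)\to\sigma_j(t_j)$ for every $j$ and almost every $t_j$, then $\|V(\sigma^m)-V(\sigma)\|\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The inequality is immediate, and $L(g^m,w)\to L(g,w)$ by bounded convergence.

(2) Let $e_i^m(a_i,t)$ be the integral of $u_i(a_i,\cdot,t)$ against $\bigotimes_{j\ne i}\sigma_j^m(t_j)-\bigotimes_{j\ne i}\sigma_j(t_j)$. For $\lambda$-almost every $t$ the product measures converge weakly, so $e_i^m(\cdot,t)\to0$ pointwise. These functions are equicontinuous, because $u_i(\cdot,t)$ is uniformly continuous, so they converge uniformly on $A_i$. By bounded convergence,
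\[
\|V(\sigma^m)-V(\sigma)\|\le\sum_{i\in I}\int_T\max_{a_i}|e_i^m(a_i,t)|\rmd\lambda(t)\to0.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop-fixed}}

By Lemmas~\ref{lem-helly} and~\ref{lem-cont}(1), the nonnegative function $g\mapsto L(g,\Phi(g))$ attains its minimum on $\cF$. So it suffices to fix $\epsilon>0$ and find $h\in\cF$ with $L(h,\Phi(h))\le4\epsilon$. Step~1 reduces the payoffs to a finite-dimensional family, Step~2 constructs a continuous approximate best response to that family, and Step~3 applies Brouwer's theorem.

\medskip\noindent\textbf{Step 1.}
By Lemma~\ref{lem-helly} and the continuity of $\Phi$, every sequence in $\Phi(\cF)$ has a convergent subsequence. Hence there are $w^1,\dots,w^N\in\cC$ such that each $\Phi(g)$ is at distance less than $\epsilon$ from one of them. For $z\in[0,1]^N$, put $w(z)=\sum_kz_kw^k\in\cC$. By Lemma~\ref{lem-loss}, there is $b^z\in\cF$ with $L(b^z,w(z))=0$.

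Choose $\gamma>0$, the reciprocal of an integer, so small that $\|w(z)-w(p)\|\le3^{-N}\epsilon$ whenever $|z-p|_\infty\le\gamma$. By Lemma~\ref{lem-cont}(1),
\begin{equation}\label{eq-near}
L(b^z,w(p))\le2\cdot3^{-N}\epsilon\qquad\text{whenever }|z-p|_\infty\le\gamma.
\end{equation}
Let $Z=\{0,\gamma,2\gamma,\dots,1\}^N$ and $\Delta=\{p\in[0,1]^N:\sum_kp_k=1\}$. In the norm $|\cdot|_\infty$, each $p\in\Delta$ has at least one point of $Z$ within distance $\gamma/2$, and at most $3^N$ within distance $\gamma$.

\medskip\noindent\textbf{Step 2.}
With $\theta_i$ from Lemma~\ref{lem-rank}, define, for $p\in\Delta$, $i\in I$ and $t\in T_i$,
\begin{equation}\label{eq-window}
h_i^p(t)=\bigvee\bigl\{b_i^z(t):z\in Z,\ |z-p|_\infty\le\gamma\,\theta_i(t)\bigr\}.
\end{equation}
This is the join of a nonempty finite set. The profile $h^p$ has three properties.
\begin{itemize}
\item \emph{It is monotone.} As $t$ increases, each $b_i^z(t)$ increases and the set of indices $z$ in \eqref{eq-window} grows. So $h^p\in\cF$ by Lemma~\ref{lem-helly}.

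\item \emph{It is continuous in $p$.} Let $p^m\to p$. For almost every $t$, the number $\gamma\,\theta_i(t)$ differs from each of the finitely many numbers $|z-p|_\infty$, $z\in Z$. For such $t$ and all large $m$, the index sets for $p^m$ and $p$ coincide, so $h_i^{p^m}(t)=h_i^p(t)$. Thus $h^{p^m}\to h^p$.

\item \emph{It is nearly optimal under $w(p)$.} Apply \eqref{eq-subadd} repeatedly with $t'=t$, and integrate. Since losses are nonnegative and $\theta_i\le1$, \eqref{eq-near} yields
\begin{equation}\label{eq-loss}
L(h^p,w(p))\le\sum_{z\in Z:\ |z-p|_\infty\le\gamma}L(b^z,w(p))\le2\epsilon.
\end{equation}
\end{itemize}

\noindent\textbf{Step 3.}
Let $q_k(p)=\max\{0,\ \epsilon-\|\Phi(h^p)-w^k\|\}$. These functions are continuous on $\Delta$ by Step~2, and their sum is positive by Step~1. By Brouwer's theorem, there is $p\in\Delta$ with
\[
p_k=\frac{q_k(p)}{q_1(p)+\dots+q_N(p)}\qquad\text{for }k=1,\dots,N.
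\]
If $p_k>0$, then $\|\Phi(h^p)-w^k\|<\epsilon$. Hence $\|\Phi(h^p)-w(p)\|\le\sum_kp_k\|\Phi(h^p)-w^k\|<\epsilon$. By \eqref{eq-loss} and Lemma~\ref{lem-cont}(1), $L(h^p,\Phi(h^p))\le4\epsilon$. \qed

\subsection{Proof of Theorem~\ref{thm-general}}\label{app-general}

\noindent\textbf{Step 1.}
For each $j$, take a dense sequence $s_j^1,s_j^2,\dots$ in $A_j$, with repetitions allowed. For $g\in\cF$ and $m\ge2$, define the completely mixed profile $g[m]$ by
\[
g[m]_j(t_j)=\Bigl(1-\frac1m\Bigr)\delta_{g_j(t_j)}+\frac1m\sum_{k\ge1}2^{-k}\delta_{s_j^k}.
\]
The weights do not depend on types. So $V_i(\cdot,\cdot\,;g[m]_{-i})$ is a countable convex combination of functions $V_i(\cdot,\cdot\,;f_{-i})$ in which each $f_j$ is either $g_j$ or a constant, and hence monotone. By Assumptions~\ref{assum-id} and~\ref{assum-sm}, $V(g[m])\in\cC$. The map $g\mapsto V(g[m])$ is continuous by Lemma~\ref{lem-cont}(2). Proposition~\ref{prop-fixed} therefore gives $g^m\in\cF$ with $L(g^m,V(\sigma^m))=0$, where $\sigma^m=g^m[m]$. Discarding countably many null sets, we have, for every $i$ and almost every $t_i$,
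\begin{equation}\label{eq-br}
g_i^m(t_i)\in\mathrm{BR}_i(t_i,\sigma_{-i}^m)\qquad\text{for all }m.
\end{equation}

\noindent\textbf{Step 2.}
By Lemma~\ref{lem-helly}, $g^m\to g\in\cF$ along a subsequence. Along it, for almost every $t_i$, we have $\sigma_i^m(t_i)\to\delta_{g_i(t_i)}$ and, by \eqref{eq-br},
\[
d\bigl(g_i(t_i),\mathrm{BR}_i(t_i,\sigma_{-i}^m)\bigr)\le d\bigl(g_i(t_i),g_i^m(t_i)\bigr)\to0.
\]
Finally, Lemma~\ref{lem-cont} gives $L(g,V(g))=\lim L(g^m,V(\sigma^m))=0$. So $g$ is a monotone equilibrium, and it is perfect. \qed

\subsection{Proof of Theorem~\ref{thm-finite}}\label{app-finite}

Conditions (C1) and (C2) are clear. For (C3), let $T_i^0$ be the set of rational points. A set of positive $\lambda_i$-measure contains a Borel set of positive Lebesgue measure. By Fubini's theorem it contains two points $t$ and $t+c(1,\dots,1)$ with $c>0$, and a rational point lies between them. Thus Appendix~\ref{app-general} provides a perfect monotone equilibrium $g$, with trembles $\sigma^m$.

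It remains to show that $g$ is admissible. As $A_i$ is finite, for almost every $t_i$ there is $m$ with $g_i(t_i)\in\mathrm{BR}_i(t_i,\sigma^m_{-i})$. Fix such $t_i$ and $m$, and suppose that $\nu$ weakly dominates $g_i(t_i)$ at $t_i$. Let $D(f)$ be this type's gain from playing $\nu$ instead of $g_i(t_i)$ against a mixed profile $f=(f_j)_{j\ne i}$. Then $D\ge0$, and $D(\hat f)>0$ for some $\hat f$.

By construction, there is $\kappa\in(0,1)$ such that every $\sigma_j^m(t_j)$ gives every action probability at least $\kappa$. So $\sigma_j^m=\kappa\hat f_j+(1-\kappa)f_j'$ for some mixed strategy $f_j'$. Since $D$ is nonnegative and affine in each opponent's strategy,
\[
D(\sigma_{-i}^m)\ge\kappa^{n-1}D(\hat f)>0.
\]
This contradicts $g_i(t_i)\in\mathrm{BR}_i(t_i,\sigma^m_{-i})$. \qed

\begin{rmk}
The last argument extends to general action spaces, with $g_i^m(t_i)$ in place of $g_i(t_i)$. Round the actions of $\hat f_j$ to the nearest of $s_j^1,\dots,s_j^K$, breaking ties by the lowest index. By bounded convergence, $D(\hat f)$ stays positive for large $K$, and one can then take $\kappa=2^{-K}/m$. Hence the actions $g_i^m(t_i)$ in \eqref{eq-br} are not weakly dominated. The equilibrium constructed for Theorem~\ref{thm-general} is thus almost everywhere a limit of undominated actions; that is, it is limit admissible.
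\end{rmk}

\end{document}
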